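\documentclass[reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,enumitem}
\setenumerate[1]{label=(\roman*)}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Sing}{Sing}

\title[Bi-Lipschitz isotopies of complex hypersurfaces]{Bi-Lipschitz isotopies of a complex hypersurface preserve the size of its equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_t:(\C^n,0)\to(\C,0)$ be a family of holomorphic germs with isolated critical points. We prove, in every dimension, that an ambient bi-Lipschitz trivialization $\varphi_t$ of the zero sets is automatically a contact trivialization: $|f_t\circ\varphi_t|$ is comparable to $|f_0|$. The Lipschitz constant is arbitrary and $\varphi_t$ need not be subanalytic. The main step is to show that a bi-Lipschitz isotopy preserves the degree of a smooth hypersurface in every ball, at every scale. This also gives a splitting theorem: a smooth affine hypersurface which is ambiently bi-Lipschitz to a product with a line is a cylinder. Along the way we show that polar exponents are bi-Lipschitz contact invariants.
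\end{abstract}

\maketitle

\section*{Introduction}

Let $f:(\C^n,0)\to(\C,0)$ be a reduced holomorphic germ with zero set $V(f)$. The geometry of its Milnor fibers is measured by exponents which compare distances with $|f|$. On surfaces these are the Hironaka quotients and the inner rates of the morphism $(\ell,f)$, with $\ell$ a generic linear form, studied by Cherik \cite{Che}. They are defined by means of the equation, whereas Lipschitz equisingularity concerns the set. To pass from one to the other, one has to know whether the Lipschitz geometry of the pair $(\C^n,V(f))$ remembers the size of $f$.

Birbrair, Fernandes and Grandjean \cite{BFG} showed that it does for plane branches and subanalytic maps. In general the question contains the metric version of Zariski's multiplicity conjecture, which is known for $n\le3$ by Fernandes and Sampaio \cite{FS} and for $n\le 4$ by Sampaio \cite{Sam}. It asks for more than that conjecture, because $|f(x)|$ depends on the number of sheets of $V(f)$ in all the balls centered at $x$. Volumes control such numbers when the Lipschitz constants are close to $1$ (Comte \cite{Com}). For arbitrary constants, the degree of a complex cone is not a bi-Lipschitz invariant \cite{BFSV}.

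In this paper we answer the question for families, in all dimensions.

\begin{theorem}\label{thmA}
Let $f_t:(\C^n,0)\to(\C,0)$, with $n\ge2$ and $t\in(\C^l,0)$, be a holomorphic family of germs with isolated critical points. Let $(x,t)\mapsto(\varphi_t(x),t)$ be a germ of bi-Lipschitz homeomorphism such that $\varphi_0=\mathrm{id}$, $\varphi_t(0)=0$ and $\varphi_t(V(f_0))=V(f_t)$. Then there is $K>0$ such that, near the origin of $\C^n\times\C^l$,
$$K^{-1}|f_0(x)|\le|f_t(\varphi_t(x))|\le K|f_0(x)|.$$
\end{theorem}

One cannot hope for $f_t\circ\varphi_t=f_0$, even with another choice of $\varphi_t$, because of the moduli of Henry and Parusi\'nski \cite{HP1}. For balls centered at the singular point, the number of sheets is constant by the equimultiplicity theorem of Fern\'andez de Bobadilla and Pe\l ka \cite{FP}, which we use. Our contribution, Theorem \ref{main}, treats all the other balls. It has the following global consequence.

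\begin{theorem}[Splitting]\label{thmB}
Let $W\subset\C^n$ be a smooth algebraic hypersurface. Suppose that there is a continuous family $(\psi_u)_{u\ge0}$ of uniformly bi-Lipschitz homeomorphisms of the pair $(\C^n,W)$ with $\psi_0=\mathrm{id}$ and $\psi_u(0)$ unbounded. Then $W$ is invariant under the translations along some complex line. This applies whenever $(\C^n,W)$ is bi-Lipschitz to the product of a pair of metric spaces with $\R$.
\end{theorem}

The link with polar curves is as follows. Call \emph{polar exponent} of $f$ a number $h$ such that, along some real analytic arc issued from $0$, one has $|x|\,|\nabla f|=O(|f|)$ and $|f|=\Theta(|x|^h)$. Every polar quotient of $f$ is a polar exponent. Polar exponents are a version of the characteristic exponents of Kurdyka, Mostowski and Parusi\'nski \cite{KMP}, which are invariant under bi-Lipschitz right equivalence \cite{HP2}. A contact equivalence gives no control of the gradient, but we still have the following result, whose localized form enters the proof of Theorem \ref{thmA}.

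\begin{theorem}\label{thmC}
Let $f,f':(\C^n,0)\to(\C,0)$ be nonzero holomorphic germs. If $|f'\circ\varphi|$ is comparable to $|f|$ for some bi-Lipschitz germ $\varphi$ of $(\C^n,0)$, then $f$ and $f'$ have the same polar exponents.
\end{theorem}

Here is the plan of the proof of Theorem \ref{main}. If an isotopy changes some degree, we look at a stratum of maximal dimension along which it does. Lefschetz numbers show that the transversal slice must carry a cycle of middle dimension (Section \ref{s6}). This step uses the fixed point free monodromies of A'Campo \cite{AC} and L\^e \cite{Le}, which were applied to the degree of cones in \cite{FS}. At some time of the isotopy, the radius at which such a cycle appears in the level set $\{f=\eta\}$ then fails to be logarithmically convex in $|\eta|$. This contradicts the three circles theorem for its periods (Sections \ref{s3} and \ref{s7}).

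This last step needs the isotopy. We do not prove the analogue of Theorem \ref{thmA} for a single bi-Lipschitz equivalence, so we do not settle the metric Zariski conjecture.

\section{Scales}\label{s1}

In this section we fix a language in which infinitely many scales can be handled at once.

Let ${}^*\R$ be a nonprincipal ultrapower of $\R$, and let ${}^*\C={}^*\R[i]$. An \emph{internal} object is the class of a sequence of ordinary, or \emph{standard}, ones. Classical theorems and homology are applied to it term by term. A bi-Lipschitz internal map always has a standard Lipschitz constant. A set or function is \emph{definable} if it belongs to a globally subanalytic family, for a parameter which may be nonstandard.

Let $v$ be the valuation whose ring consists of the finite numbers. Its value group $\Gamma$ is an ordered $\Q$-vector space. We write $a\lesssim b$ if $v(a)\ge v(b)$, and $a\asymp b$ if $v(a)=v(b)$. We write $a\ll b$, or $a=o(b)$, if $a$ is an infinitesimal multiple of $b$. An estimate which holds at every point of an internal set holds there uniformly. For $q>0$ in $\Gamma$, we denote by $B(x,q)$ a closed Euclidean ball with center $x$ whose radius has valuation $q$. Thus \emph{a larger $q$ means a smaller ball}.

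A \emph{hyperplane} of $\Gamma^m$ is given by an equation with rational coefficients and constant term in $\Gamma$. A point is \emph{generic} if it avoids a finite union of hyperplanes, which depends on the definable objects under discussion. We use three standard consequences of the preparation theorem and of Hardt's triviality theorem \cite{Par,LR,vdD,Har}.

\begin{enumerate}[label=(O\arabic*)]
\item Let $u(r_1,\dots,r_m)$ be a definable real function of positive variables. On each cell of the complement of a finite union of hyperplanes of $\Gamma^m$, either $u=0$, or $u=cr^\alpha(1+o(1))$ and $r_i\partial_iu=(\alpha_i+o(1))u$ with $\alpha\in\Q^m$.
\item A definable map $u$ on a standard open set satisfies $|du|\lesssim|u|$ at the standard points of a dense open subset.
\item In a definable family of sets depending monotonically on some positive parameters, the inclusions between members with nearby generic valuations are homotopy equivalences.
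\end{enumerate}

Suppose that an internal homeomorphism nests two families as in (O3) into each other, up to standard factors in the parameters. Then their generic members have the same homology, also with local coefficients. We refer to this as \emph{interleaving}.

\section{Polar pairs and level sets}\label{s2}

Let $F$ be a standard holomorphic germ on $(\C^N,0)$, let $y$ be infinitesimal, and let $E$ be a standard linear subspace of dimension $k\ge1$. We call $g(z)=F(y+z)$, for $z\in{}^*E$ infinitesimal, a \emph{local function}, and we assume that $g\not\equiv0$. This section describes the level sets of $g$ in the balls $B(q)=B(0,q)$.

\begin{defi}
A point $z\ne0$ is \textbf{polar} if $g(z)\neq0$ and $|z|\,|\nabla g(z)|\lesssim|g(z)|$. In this case $(v(z),v(g(z)))\in\Gamma^2$ is a \textbf{polar pair} of $g$.
\end{defi}

The following lemma is a version with parameters of an estimate from \cite{KMP}.

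\begin{lemm}\label{lines}
There are finitely many lines $L=\{p=c_L+h_Lq\}$, with $h_L\in\Q$, such that the following holds when $v(z)$ is generic.
\begin{enumerate}
\item If $z$ is polar, its pair lies on a line $L$, and $d_zg(z)=(h_L+o(1))g(z)$.
\item If $z$ is not polar, then $|g(z)|+|d_zg(z)|\ll|z|\,|\nabla g(z)|$.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose definably a point $z(r,\eta)$ which minimizes $|\nabla g|$ on $\{|z|=r,\ |g|=\eta\}$. For generic $(v(r),v(\eta))$, (O1) gives $\eta\partial_\eta z=o(r)$ and $\eta\partial_\eta(g\circ z)=(1+o(1))g$. Hence $\eta\ll r|\nabla g|$. So the polar pairs lie on finitely many lines, and we discard the vertical ones.

Represent each line $L$ by a monomial $cr^{h_L}$. Assign each point $z$ to the line whose monomial at $r=|z|$ is closest to $|g(z)|$ on a logarithmic scale; zeros of $g$ go to the smallest monomial. Among the points of norm $r$ assigned to $L$, choose definably a point $z(r)$ where
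$$\frac{|d_zg(z)-h_Lg(z)|}{|z|\,|\nabla g(z)|+|g(z)|}$$
is at least half of its supremum. For generic $v(r)$ we have $rz'=z+o(r)$ and $r(g\circ z)'=(h+o(1))g$ for some $h\in\Q$. So the quotient is infinitesimal with $h$ in place of $h_L$. If $h\ne h_L$, then $z(r)$ is generically not polar, and the quotient itself is infinitesimal too. Both assertions follow.
\end{proof}

We add to these \emph{lines of $g$} the horizontal lines $p=v(c)$, where $c$ runs over the nonzero critical values of $g$. Over a generic $q$ no two lines cross.

Let $q$ be generic and put $S(q)=\partial B(q)$. Let $I\subset\Gamma$ be an interval whose endpoints lie on no line over $q$. The \emph{slabs} $B(q,I)$ and $S(q,I)$ are the parts of $B(q)$ and $S(q)$ where $|g|$ lies between two numbers whose valuations are these endpoints. We write $S_L$ for the sphere slab over a small interval around the line $L$.

For a set $Z$ on which $g\neq0$, let $A_*(Z)$ be the rational homology of the infinite cyclic cover defined by $\arg g$. It is a $\Q[\lambda^{\pm1}]$-module. We say that $Z$ is \emph{torsion} if $A_*(Z)$ is finite dimensional, and we then denote by $\Lambda(Z)$ the Lefschetz number of $\lambda$. If $S_L$ is torsion we put $e_L=\Lambda(S_L)$.

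\begin{prop}\label{slabs}
Let $q$ be generic, and suppose that $g$ is a submersion along $W=B(q)\cap g^{-1}(0)$.
\begin{enumerate}
\item The map $(|z|,g)$ is a submersion at the non-polar points of $S(q)$. A slab whose interval meets no horizontal line is torsion.
\item The fibers $g^{-1}(\eta)\cap B(q)$ on the two sides of $L$ are diffeomorphic if $h_L=0$, or if the point of $L$ over $q$ is not a polar pair.
\item If $S_L$ is torsion and $e_L\neq0$, then $h_L\neq0$ and $1/h_L\in\Z$.
\item If every $S_L$ is torsion and $H_{k-1}(W;\Q)=0$, then $B(q)\setminus W$ is torsion and
$$\sum_L\sign(h_L)\,e_L=1.$$
\end{enumerate}
\end{prop}

By (i) and Mayer--Vietoris, cutting $B(q)\setminus W$ along levels which lie on no line splits $A_*(B(q)\setminus W)\otimes\Q(\lambda)$ as a \emph{direct sum} over the resulting slabs. We shall use this splitting several times.

\begin{proof}
Let $r$ be the radius. At a non-polar point, Lemma \ref{lines} gives vectors $\xi_1=o(r)$ and $\xi_2=z+o(r)$ with $dg(\xi_1)=g$ and $dg(\xi_2)=0$. This proves the first assertion of (i), and the non-polar case of (ii).

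\emph{Lines with $h=h_L\neq0$.} Along $S_L$ there is a smooth vector field $\xi=z+o(r)$ with $dg(\xi)=hg$. Indeed, we can take a multiple of $z$ at the polar points and $\xi_2+h\xi_1$ elsewhere, and the conditions are convex. After a correction of size $o(r)$, the field $i\xi/h$ is tangent to $S_L$ and to its boundary, and it still increases $\arg g$ at unit speed. So $\arg g$ fibers $S_L$, with monodromy
$$z\longmapsto e^{2\pi i/h}z+o(r).$$
This map has no fixed point unless $1/h\in\Z$, which proves (iii) for $L$. The same argument with $\xi_2+2\xi_1$ gives $\Lambda=0$ for every level $S(q)\cap\{|g|=\eta\}$ lying on no line.

The levels $B(q)\cap\{|g|=\eta\}$ lying on no line fiber over the circle. Let $\Lambda_L^-$ and $\Lambda_L^+$ be their Lefschetz numbers next to $L$, on the sides of smaller and of larger $|g|$. Extend $\xi/h$ to the ball slab around $L$ as a field satisfying $dg=g$. If $h>0$, it points outwards along $S_L$, so its flow identifies the lower level with the union of $S_L$ and the upper level. If $h<0$, the two levels exchange roles. This completes (i) and gives
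\begin{equation}\label{jump}
\Lambda_L^--\Lambda_L^+=\sign(h_L)\,e_L .
\end{equation}

\emph{Horizontal lines.} Let $L=\{p=v(\eta_0)\}$. At a critical point of $g|_{S_L}$ we have $|d_zg(z)|=r|\nabla g|$, so $r|\nabla g|\ll|g|\asymp\eta_0$. The standard parts of the corresponding values of $g/\eta_0$ form a subanalytic set. It is finite: otherwise it would contain an arc, and (O2), applied to a definable lift of this arc, would show that its derivative vanishes.

Therefore $g/\eta_0$, on $B(q)$ and on $S(q)$, is a fibration over an annulus minus finitely many small discs $D_i$. This proves (ii). Let $V_i^B$, respectively $V_i^S$, be the homology of the preimage of $D_i$ in the ball, respectively the sphere, relative to the fiber over a point of $\partial D_i$. By excision, $A_*$ of the slab relative to one of its boundary levels is
\begin{equation}\label{vanish}
\textstyle\bigoplus_iV_i\otimes\Q[\lambda^{\pm1}].
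\end{equation}
If $S_L$ is torsion, then all the $V_i^S$ vanish, so $e_L=0$. This completes (iii).

In that case $V_i^B$ is concentrated in degree $k$. Indeed, it vanishes in degrees $>k$, because the preimage and the fiber are Stein of dimensions $k$ and $k-1$. Since $V_i^S=0$, it is unchanged if we add the part on the sphere to the fiber. Lefschetz duality then makes its part of degree $m$ dual to its part of degree $2k-m$.

Assume the hypotheses of (iv). We have $H_k(B(q)\setminus W)\cong H_{k-1}(W)=0$, so $A_k(B(q)\setminus W)$ has rank zero. Thus all the $V_i^B$ vanish. It follows that $B(q)\setminus W$ is torsion, whence $\chi(W)=1$, and that $\Lambda_L^-=\Lambda_L^+$ for the horizontal lines. For very small $\eta$ the Lefschetz number of the level is $\chi(W)$, and for large $\eta$ the level is empty. Summing \eqref{jump} proves (iv).
\end{proof}

\section{Convexity of the radius of a cycle}\label{s3}

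The lemma of this section concerns standard objects. We write $\mathbb B_R$ for the ball of radius $R$ in $\C^k$. Recall that a Runge open subset of a Stein manifold of dimension $k-1$ injects on $H_{k-1}$ \cite{AN}.

\begin{lemm}\label{convex}
Let $R_0<R_1$ and $\eta_0<\eta_1$ be positive, and let $g$ be holomorphic near $\overline{\mathbb B}_{R_1}$. Suppose that $g$ and $g|_{\partial\mathbb B_{R_1}}$ are submersions over $\{\eta_0\le|\eta|\le\eta_1\}$. Suppose also that, over $\{|\eta|=\eta_0\}$, the map $g|_{\partial\mathbb B_{R_0}}$ is a submersion and $H_{k-1}(g^{-1}(\eta)\cap\mathbb B_{R_0})\ne0$. Then, for $0<s<1$,
$$H_{k-1}(g^{-1}(\eta)\cap\mathbb B_R)\neq0\quad\text{if }\ |\eta|=\eta_0^{1-s}\eta_1^{s}\ \text{ and }\ R_0^{1-s}R_1^{s}<R\le R_1 .$$
\end{lemm}

\begin{proof}
Take an eigenvector of the monodromy on $H_{k-1}(g^{-1}(\eta_0)\cap\mathbb B_{R_0};\C)$. It is nonzero in the fiber in $\mathbb B_{R_1}$, and it continues over the annulus to a multivalued flat family $\sigma_\eta$. For a suitable $\beta\in\C$, the function $\eta^{-\beta}\int_{\sigma_\eta}\omega$ is single valued and holomorphic for every holomorphic $(k-1)$-form $\omega$.

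Suppose that the coefficients of $\omega$ are homogeneous of degree $m$ and bounded by $1$ on $\mathbb B_1$. Then this function is bounded by $CR_i^m$ on $|\eta|=\eta_i$, with $C$ independent of $\omega$ and $m$. By Hadamard's three circles theorem, it is bounded by $C(R_0^{1-s}R_1^s)^m$ on the circle of the statement. Summing Taylor series, we see that $\int_{\sigma_\eta}$ extends to a continuous functional on $\Omega^{k-1}(\mathbb B_R)$.

This functional is nonzero, since holomorphic forms compute the cohomology of a Stein manifold. By density of polynomials, it vanishes on $(g-\eta)\Omega^{k-1}+dg\wedge\Omega^{k-2}+d\Omega^{k-2}$. By Cartan's theorem B, the quotient by this subspace is $H^{k-1}(g^{-1}(\eta)\cap\mathbb B_R;\C)$.
\end{proof}

\section{Contact invariance of polar pairs}\label{s4}

We first give a form of Teissier's idealistic Bertini theorem \cite{Tei}.

\begin{lemm}\label{bertini}
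Let $g$ be a local function on $\C^N$. For a standard $E$ in a dense open subset of the Grassmannian, every polar point of $g|_E$ is polar for $g$.
\end{lemm}

\begin{proof}
Fix an infinite number $M$. Choose definably $z(E)\in E$ at which the quotient $|z|\,|\nabla g|/(|z|\,|\nabla(g|_E)|+|g|)$ is at least the minimum of $M$ and half of its supremum. Differentiate at a point $E$ given by (O2), in a standard direction $u\in\mathrm{Hom}(E,E^\perp)$. We get $z'=u(z)+e$ with $e\in E$ and $|e|\lesssim|z|$, and also $|dg(z')|\lesssim|g|$. Hence
$$|dg(u(z))|\lesssim|z|\,|\nabla(g|_E)|+|g|$$
for all $u$. So the supremum is finite.
\end{proof}

\begin{prop}\label{contact}
Let $g,g'$ be local functions on $\C^N$, and let $z_0$ be polar for $g$. Let $\phi$ be an internal bi-Lipschitz map on a ball around $z_0$ of radius $\asymp|z_0|$, with $|\phi(z_0)|\asymp|z_0|$ and $|g'\circ\phi|\asymp\kappa|g|$. Then $(v(z_0),v(\kappa g(z_0)))$ is a polar pair of $g'$.
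\end{prop}

\begin{proof}
Put $G(x)=g(z_0+|z_0|x)/g(z_0)$ on a small standard ball $U$. Then $G(0)=1$, and $|\nabla G(0)|\le C$ with $C$ standard. Let $Z(x,\rho;a,b)$ be the pair $(\{|G|\le b\},\{|G|\le a\})$ inside the ball of center $x$ and radius $\rho$.

Suppose that the conclusion fails. Where $|G|\asymp1$, the gradient field which lowers $\log|g'|$ at unit speed has length $o(|z_0|)$. Cut it off, and transport its flow by $\phi^{-1}$. In any finite time this homotopy moves points infinitesimally. It never multiplies $|G|$ by more than a standard constant $K$, independent of the time. So for every standard $\delta>0$ the map
\begin{equation}\label{zero}
H^*(Z(x,2\rho;a,Kb))\longrightarrow H^*(Z(x,\rho;a/K,b))
\end{equation}
vanishes whenever $\rho\ge\delta$, $\delta\le a<b\le1/\delta$, and the balls lie in $U$.

By Hardt's theorem, this is a subanalytic condition on $\delta$ and on the parameters of $G$. Curve selection gives a standard family $G_s$, holomorphic in $x$ and meromorphic in $s\in(\C,0)$, with the following properties for small $s>0$: we have $G_s(0)=1$ and $|\nabla G_s(0)|\le C$, and \eqref{zero} vanishes for a number $\delta(s)$ tending to $0$.

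Let $\Psi$ be the nearby cycle complex, at $s=0$, of the constant sheaf on the family of graphs $\{w=G_s(x)\}\subset U\times\C^*$. It is perverse up to shift. Its characteristic variety is the set of limits of covectors conormal to these graphs \cite{Gin,BMM}. It therefore has a component on which the coefficient of $dw$ is not identically zero. Such a component is conormal to a variety which is generically finite over its image in $U$. The other components are conormal to products $T\times\C^*$.

Choose an image of maximal dimension and a generic point $x$ of it. Restrict $\Psi$ to the product of $\C^*$ with a normal slice at $x$. There the function $w$ has isolated stratified critical points $(x,w_i)$. Their Morse groups all lie in the same degree, and one of them is nonzero. Choose $a<|w_i|<b$ for this one, with $a,b$ generic, and then choose $\rho$ small.

By Morse theory for $|w|$, for small $s$ each side of \eqref{zero} is the sum of the Morse groups with $|w_i|$ in the corresponding range. The rank of the map is the total dimension of those with $a<|w_i|<b$. It is not zero, a contradiction.
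\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
For a standard germ the lines pass through the origin. By curve selection, its polar pairs are the $(q,hq)$ with $h$ a polar exponent. Apply Proposition \ref{contact} to $\varphi$ and to $\varphi^{-1}$.
\end{proof}

\section{The degree of a ball}\label{s5}

From now on $F$ is a reduced standard germ on $(\C^N,0)$, with zero set $X$. For $x$ infinitesimal and $q>0$, put
$$\gamma_x(q)=\min_\alpha\big(v(\partial^\alpha F(x))+|\alpha|q\big).$$
This is the valuation of $\sup|F|$ on $B(x,q)$. The function $\gamma_x$ is concave and piecewise linear, with integer slopes. If $q$ is not a corner, the slope $d_x(q)$ is the \emph{degree} of $X$ in the ball. If $v(x-x')\ge q$, then $\gamma_x=\gamma_{x'}$ up to $q$. For large $q$, we have $\gamma_x(q)=v(F(x))$ if $x\notin X$, and $d_x(q)=1$ if $x$ is a smooth point of $X$.

\begin{defi}
An internal map $\psi$, defined on a ball $B$ of infinitesimal points, is \textbf{admissible} if $\psi=\psi_1$ for an internal continuous family $(\psi_u)_{0\le u\le1}$ with the following properties: $\psi_0=\mathrm{id}$, the $\psi_u$ are uniformly bi-Lipschitz, their values are infinitesimal and lie outside $\Sing X$, and $\psi_u^{-1}(X)=X\cap B$.
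\end{defi}

On smaller balls, composites and inverses of admissible maps are admissible. Admissible maps preserve the cover defined by $\arg F$. Whenever we consider $\psi$ at $(x,q)$, we assume that its domain contains some $B(x,q')$ with $q'<q$.

\begin{thm}\label{main}
If $\psi$ is admissible, then $d_{\psi(x)}(q)=d_x(q)$ whenever both sides are defined.
\end{thm}

The proof occupies the rest of this section and the next two. Let $\emptyset=S_{-1}\subset S_0\subset\dots\subset S_N=\C^N$ be the complex analytic skeleta of a Lipschitz stratification compatible with $X$ \cite{Mos,Par}. They have the following property. A stratified Lipschitz vector field on a closed set between $S_{i-1}$ and $S_i$ extends to a stratified field on a neighborhood of $0$, and its Lipschitz norm is multiplied by at most a fixed constant. We say that the ball $(x,q)$ \emph{meets} $S_i$ if $v(\dist(x,S_i))\ge q$, and that it \emph{avoids} $S_i$ otherwise.

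\begin{lemm}\label{flow}
Suppose that $(y,q)$ avoids $S_{j-1}$ and $\Sing X$. There are a standard complex subspace $Y$ of dimension $j$ and admissible maps $\theta_w$, for $w\in{}^*Y$, with the following properties. The point $\theta_w(x)$ is defined when $v(w)$ and $v(x-y)$ are at least some $q'<q$. The maps $\theta_w$ preserve the skeleta, $\theta_0=\mathrm{id}$, and $|F\circ\theta_w|\asymp|F|$. Finally, $(x,w)\mapsto\theta_w(x)-x-w$ has infinitesimal Lipschitz constant.
\end{lemm}

\begin{proof}
Let $i\ge j$ be minimal such that the ball meets $S_i$, and put $\delta=\min(1,\dist(y,S_{i-1}))$. At a point of $S_i$ nearest to $y$, choose a complex $j$-plane tangent to $S_i$ and a real orthonormal basis of it. Extend these vectors by zero on $S_{i-1}$, and then to stratified fields $\zeta_\nu$ with Lipschitz constant $\lesssim1/\delta$. Let $Y$ be the standard part of the plane, and let $\theta_w$ be the time one map of $\sum w_\nu\zeta_\nu$. All the claims except the one on $|F|$ hold as long as $|w|,|x-y|\ll\delta$.

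Let $x\notin X$. Mostowski's regular projection theorem \cite{Mos} gives, in a fixed finite set, linear coordinates $(x',z)$ such that $F=\text{unit}\cdot\prod(z-z_m(x'))$ with $|dz_m(x')|\lesssim1$. Since $\zeta_\nu$ is tangent to $X$ at the points $x_m=(x',z_m(x'))$, we have
$$\frac{dF(\zeta_\nu)}F(x)=\sum_m\frac{(dz-dz_m)(\zeta_\nu(x)-\zeta_\nu(x_m))}{z-z_m}+O(|\zeta_\nu(x)|)=O(1/\delta).$$
Integrating along the flow gives $|F\circ\theta_w|\asymp|F|$.
\end{proof}

Let $E$ be a complement of $Y$. Then $(z,w)\mapsto\theta_w(y+z)$ is a bi-Lipschitz chart in which $X$, the skeleta and the functions $\gamma_x$ are independent of $w$. In particular, the slice $y+E$ is transversal to $X$ and meets $S_j$ in a finite set. By interleaving, $X\cap B(y,q)$ has the homology of its slice for generic $q$.

We also need a remark on general position. In a ball of radius $\ell$, the set $S_{j-1}$ is covered by $C\varepsilon^{2-2j}$ balls of radius $\varepsilon\ell$, for every $\varepsilon\le 1$. A compact set of Hausdorff dimension at most $2j-2$ does not disconnect a ball of $\R^{2j}$. Taking standard parts, we obtain:

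\begin{enumerate}[label=(G)]
\item If a ball of radius $\ell$ in ${}^*Y$ is embedded by a bi-Lipschitz map, then some point of its image is at distance at least $\varepsilon_0\ell$ from $S_{j-1}$, where $\varepsilon_0>0$ is standard and depends only on the Lipschitz constant. Any two points at distance $\gtrsim\ell$ from $S_{j-1}$ are joined by a path of such points.
\end{enumerate}

\section{A change of degree forces a cycle of middle dimension}\label{s6}

Suppose that Theorem \ref{main} is false. A \emph{failure} is a triple $(\psi,x,q)$ with $d_x(q)\neq d_{\psi(x)}(q)$. Its \emph{upper ball} is the one of $(x,q)$ and $(\psi(x),q)$ which has the larger degree. Let $j$ be maximal such that the upper ball of some failure avoids $S_{j-1}$, and put $k=N-j\ge1$. Then
\begin{equation}\label{upper}
\text{the upper ball of every failure meets }S_j .
\end{equation}
If $(x,q)$ avoids $S_j$ and $\Sing X$, then Lemma \ref{flow} gives a slice of $X$ which is Stein of dimension $k-2$. Hence, for generic $q$,
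\begin{equation}\label{rigid}
H_{k-1}(X\cap B(x,q))\ne0\ \Longrightarrow\ (x,q)\text{ meets }S_j .
\end{equation}

\begin{prop}\label{cycle}
Let $(\psi,y,q)$ be a failure whose two balls avoid $S_{j-1}$.
\begin{enumerate}
\item Both balls meet $S_j$.
\item After possibly replacing $\psi$ by its inverse, there are a point $x_0$, an interval $J=(q_1,q_0)$ and integers $d>d'$ such that $(x_0,q_1)$ avoids $S_{j-1}$ and the set $\Omega=\{\theta_w(x_0):v(w)\ge q_1\}$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every $x\in S_j$ with $v(x-x_0)\ge q_1$ satisfies $v(x-x')\ge q_0$ for some $x'\in\Omega$.
\item For $x\in\Omega$, we have $d_x=d$ and $d_{\psi(x)}=d'$ on $J$.
\item For $q'\in J$, we have $H_{k-1}(X\cap B(x_0,q'))\neq0$.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: an innermost failure.} Consider the failures $(\psi,x,q')$ with $v(x-y)\ge q$ and $q'\ge q$. As $q'$ increases, the strict inequality between the two degrees stops at some value, since for large $q'$ both degrees are $0$ or both are $1$. This value is a corner on the upper side. By \eqref{upper}, we can move the center of the upper ball onto $S_j$ without decreasing this value. By Lemma \ref{flow}, only finitely many functions $\gamma$ occur at the points of $S_j$ in our two balls. So there is a largest such value $q_0$.

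After possibly inverting $\psi$, it is attained by an upper ball in the source, centered at some $x_0\in S_j$. Take $\theta,Y,E$ at $x_0$. Choose $q_1\in(q,q_0)$ such that $[q_1,q_0)$ contains no corner of $\gamma_{x_0}$ or $\gamma_{\psi(x_0)}$, and no value $v(z)$ with $z\in E$ and $x_0+z\in S_j$. This gives (a). Let $d>d'$ be the two degrees on $J$, and put $a=d-d'$. We are free to increase $q_1$ later.

\emph{Step 2: the size of $F\circ\psi$.} Let $x=\theta_w(x_0+z)$ with $v(w),v(z)\ge q_1$. We claim that
\begin{equation}\label{claim}
d_x(q')-d_{\psi(x)}(q')=\begin{cases}a&\text{if }q_1<q'<\min(v(z),q_0),\\0&\text{if }q'>\min(v(z),q_0).\end{cases}
\end{equation}
For $q'>q_0$ this follows from the choice of $q_0$. In the first case we may assume that $z=0$. Then $d_x(q')=d$, and $d_{\psi(x)}(q')\le d'$ by concavity. So $(\psi,x,q')$ is a failure.

Suppose first that $(\psi(x_0),q_1)$ avoids $S_j$. By \eqref{upper}, the map $\psi\theta_w\psi^{-1}$ has no failure there, so $d_{\psi(x)}(q')=d'$ in the first case. If $v(z)<q'<q_0$, then both balls avoid $S_j$, and the degrees agree. So \eqref{claim} holds.

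Step 3 will deduce (c) from \eqref{claim}. Under the present assumption, (c) contradicts \eqref{rigid} at $\psi(x_0)$. If one of the two original balls avoids $S_j$, then we are in this situation by \eqref{upper}. This proves (i) for all failures whose balls avoid $S_{j-1}$, and we may now use it.

In general, (i) shows that the connected set $\psi(\Omega)$ stays within a distance of valuation at least $q_0$ from $S_j$. In the chart at $\psi(x_0)$, the set $S_j$ is a finite union of parallel $j$-planes. So $\psi(\Omega)$ stays within such a distance of the plane through $\psi(x_0)$, and $d_{\psi(x)}=d'$ on $J$ for $x\in\Omega$. If $v(z)<q'<q_0$, then $(x,q')$ avoids $S_j$, and the degrees agree by (i). This proves \eqref{claim} and (b).

\emph{Step 3: \eqref{claim} implies (c).} Put $g(z)=F(x_0+z)$ on $E$, and $g'(x)=F(\psi(x_0)+x)$ on $\C^N$. Let $v(r_0)=q_0$. Integrating \eqref{claim} in $q'$ gives a constant $\kappa$ with
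$$|F(\psi\theta_w(x_0+z))|\asymp\hat g(z):=\kappa\,|g(z)|\max(|z|,r_0)^{-a}.$$
Shrink $J$ so that all its points are generic for $g$ and $g'$. Denote by $\hat B,\hat S$ the slabs in $E$ defined by $\hat g$, and by $B',S'$ those of $g'$. For generic $q'\in J$ and generic $I$, interleaving gives
\begin{equation}\label{product}
A_*(B')\cong A_*(\hat B),\qquad A_*(S')\cong A_*\big((\hat B\times\partial D^{2j})\cup(\hat S\times D^{2j})\big),
\end{equation}
where $D^{2j}$ is a ball of $Y$. Each $\hat S$ is a sphere slab of $g$. In the coordinates $(v(z),v(\hat g))$, a line $L$ of $g$ becomes a line $\hat L$ of slope $h_L-a$.

We first show that every $S_L$ is torsion. Only horizontal $L$ are in question, and for these $\hat L$ has slope $-a\ne0$. Choose $q^-<q^+$ in $J$ and a thin interval $I$ as follows: the line $\hat L$ crosses $I$ strictly between $q^-$ and $q^+$, no other shifted line meets $[q^-,q^+]\times I$, and $I$ meets no horizontal line of $g'$. By \eqref{product} and Proposition \ref{slabs}(i), the sets $\hat B(q^\pm,I)$ and $\hat S(q^+,I)$ are torsion. By Mayer--Vietoris, so is the part of $\hat B(q^-,I)$ between the two spheres. This part has the homotopy type of $S_L$, by (O3) and because $(|z|,g)$ is a submersion off the lines.

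Suppose now that $H_{k-1}(X\cap B(x_0,q'))=0$. Then Proposition \ref{slabs}(iv) applies to $g$, and $B(x_0,q')\setminus X$ is torsion. So is $B(\psi(x_0),q')\setminus X$, and by the splitting so is every slab $B'$. By \eqref{product}, every $S'$ is torsion. Moreover $\Lambda(S')=\Lambda(\hat S)$, since $\chi(\partial D^{2j})=0$.

The lines of $g'$ with nonzero Lefschetz number are therefore the $\hat L$ with $e_L\neq0$, and the numbers are the same. By Proposition \ref{slabs}(iii), both $1/h_L$ and $1/(h_L-a)$ are integers for these lines. Since $a\ge1$, this forces $h_L>0>h_L-a$. The hypersurface has the homology of its slice, so its $H_{N-1}$ vanishes, and Proposition \ref{slabs}(iv) also applies to $g'$. We get
$$\sum e_L=1\qquad\text{and}\qquad-\sum e_L=1 .$$
This contradiction proves (c).
\end{proof}

\section{End of the proof of Theorem \ref{main}}\label{s7}

We now use the isotopy to contradict Lemma \ref{convex}.

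\emph{Step 1: a corner.} Take a failure $(\psi,y,q)$ whose upper ball is $(y,q)$ and avoids $S_{j-1}$. By concavity, $(\psi,\theta_w(y),q')$ is a failure for $v(w)\ge q$ and $q'$ slightly larger than $q$. By (G), we can choose $w$ so that both balls avoid $S_{j-1}$. So Proposition \ref{cycle}(ii) applies, and we keep its notation.

Put $g_0(z)=F(x_0+z)$ on $\C^N$, and let $q$ now denote a generic point of $J$. Let $v(\ell)=q_1$, $v(r)=q$ and $\rho=\sqrt{r\ell}$. Consider the points $\psi_u\theta_w(x_0)$ with $0\le u\le1$ and $|w|\le\ell$. Cut $[0,1]$ internally into intervals on which these points move by less than $\varepsilon_0\ell/2$. Moving $u$ and $w$ alternately and using (G), we obtain an internal path of such points, from $u=0$ to $u=1$, which stays at distance at least $\rho$ from $S_{j-1}$.

Put $M_x(r)=\max_\alpha|\partial^\alpha F(x)|r^{|\alpha|}$, where $|\alpha|$ is at most the multiplicity of $F$. The quotient $M_x(2r)/M_x(r)$ is continuous along the path. It equals $2^{d_x(q)}$ unless $q$ is a corner of $\gamma_x$, and it goes from $2^d$ to $2^{d'}$. So there is an admissible map $\phi=\psi_u\theta_w$ such that $y'=\phi(x_0)$ is at distance at least $\rho\gg r$ from $S_{j-1}$, and $\gamma_{y'}$ has a corner at $q$.

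\emph{Step 2: the polar pairs at $y'$.} Apply Lemma \ref{flow} at $(y',q)$, and let $Y'$ be the resulting subspace. By (c) and \eqref{rigid}, the set $\phi(\Omega)$ stays within a distance of valuation at least $q_0$ from $S_j$. As before, it therefore follows the plane through $y'$ in the chart. Let $E'$ be a complement of $Y'$ which satisfies Lemma \ref{bertini}, and put $g(z)=F(y'+z)$ on $E'$.

Let $z\in E'$ with $q'=v(z)$ near $q$. Take a ball around $y'+z$ whose radius is a small standard multiple of $|z|$. Its preimage under $\phi$ is at distance $\asymp|z|$ from $\Omega$, hence from $S_j$ by (a). By Proposition \ref{cycle}(i), the map $\phi$ has no failure there with exponent larger than $q'$. So on this ball
$$|F\circ\phi^{-1}|\asymp\kappa|F|,\qquad v(\kappa)=\gamma_{x_0}(q')-\gamma_{y'}(q').$$
By Lemma \ref{bertini} and Proposition \ref{contact}, the polar pairs of $g$ over a neighborhood of $q$ lie on the curves
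\begin{equation}\label{curves}
p=c_L+h_Lq'+\gamma_{y'}(q')-\gamma_{x_0}(q'),
\end{equation}
where $L$ runs over the lines of $g_0$. These curves are disjoint, and each of them is concave with a corner at $q$.

\emph{Step 3: the level at which a cycle appears.} For generic $(q',p)$ with $q'$ near $q$, put
$$b(q',p)=\dim H_{k-1}(g^{-1}(\eta)\cap B(q')),\qquad v(\eta)=p .$$
This number is zero for small $p$, and it is nonzero for large $p$ by (c). Let $P(q')$ be the infimum of the $p$ with $b(q',p)\ne0$.

By Proposition \ref{slabs}(ii), the point $(q',P(q'))$ is a polar pair on a non-horizontal line of $g$. By the Runge property, $P$ is nondecreasing. So, on a small interval to the right of $q$, the function $P$ coincides with one of the curves \eqref{curves}, say $C$. The slope of $C$ is $h>0$ to the right of $q$, and $h+m$ to the left, with $m\ge1$. Put $q_\pm=q\pm\varepsilon$, with $\varepsilon>0$ small in $\Gamma$.

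We claim that $g$ has no critical value of valuation $C(q)$ in $B(q_-)$. The pairs $(q_\pm,C(q))$ are not polar. So the corresponding critical points are isolated, and in each ball $B(q_\pm)$ the smooth fibers at nearby levels are diffeomorphic. A critical point in $B(q_+)$ would give, by its Milnor fiber and the Runge property, $b(q_+,p)\ne0$ for $p$ near $C(q)$. This is impossible, since $C(q)<P(q_+)$.

The inclusion $B(q_+)\setminus g^{-1}(0)\subset B(q_-)\setminus g^{-1}(0)$ induces an isomorphism on $A_*$. This follows by interleaving from the same statement at $x_0$, where $q$ is generic. Cut both sets at the endpoints of a small interval $I$ around $C(q)$, fixed before $\varepsilon$. The isomorphism respects the resulting splittings over $\Q(\lambda)$, so $A_*(B(q_+,I))$ and $A_*(B(q_-,I))$ have the same rank. By \eqref{vanish}, this rank is the sum of the Milnor numbers of the critical points in the slab. It is zero for $q_+$, and the claim follows.

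\emph{Step 4: the contradiction.} Put $p_\pm=C(q_\pm)+\delta$, with $\delta>0$ small and generic. Then $b(q_+,p_+)\ne0$. The interval $[p_-,p_+]$ contains no polar level over $q_-$, and no valuation of a critical value in $B(q_-)$. So Lemma \ref{convex} applies, with $R_0,R_1,\eta_0,\eta_1$ of valuations $q_+,q_-,p_+,p_-$. For $s=1/4$ it gives $b(q'',p'')\neq0$, where
$$q''=q+\frac\varepsilon2,\qquad p''=C(q'')-\frac{m\varepsilon}4+\delta .$$
If $\delta<\varepsilon/4$, then $p''<C(q'')=P(q'')$, contrary to the definition of $P$. Theorem \ref{main} is proved.\qed

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{s8}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $F(x,t)=f_t(x)$. The Milnor number is an invariant of the embedded topological type \cite{Tei}, so it is constant in the family. Hence $\Sing X\subset\{0\}\times\C^l$. By \cite{FP}, a family of isolated hypersurface singularities with constant Milnor number has constant multiplicity. Call this multiplicity $m$.

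Let $x\neq0$ and $t$ be infinitesimal. The family
$$\psi_u(x',t')=\big(\varphi_{t'+ut}\circ\varphi_{t'}^{-1}(x'),\ t'+ut\big)$$
defines an admissible map on the ball of radius $|x|/2$ around $(x,0)$. By Theorem \ref{main}, the difference $\gamma_{(\varphi_t(x),t)}-\gamma_{(x,0)}$ is constant for $q\ge v(x)$. At $q=v(x)$ both centers may be moved to $\{0\}\times\C^l$, so both terms equal $mq$. Taking $q$ large gives $|f_t(\varphi_t(x))|\asymp|f_0(x)|$. This holds at every infinitesimal point, so it holds with a uniform constant on a standard neighborhood of the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $Q$ be a reduced equation of $W$, of degree $d$, and put $F(x,t)=t^{2d}Q(x/t^2)$. This polynomial is reduced, and its zero set is smooth where $t\neq0$. Choose a nonstandard $u_0$ such that $c=\psi_{u_0}(0)$ is infinite. Put $R=\max_{u\le u_0}|\psi_u(0)|$, and choose $t>0$ with $tR^2\ll1$.

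On the ball of radius $t^2R^2$ around $(0,t)$, the maps
$$(x,t')\longmapsto(t'^2\psi_u(x/t'^2),\,t'),\qquad 0\le u\le u_0,$$
are uniformly bi-Lipschitz. They define an admissible map which sends $(0,t)$ to $(t^2c,t)$. The functions $\gamma$ at these two points agree at $q=v(t^2R)$. By Theorem \ref{main}, they also agree at $q=v(t^2)$. This says that the polynomial $Q(c+\cdot)$ has finite coefficients.

Thus the orbit map $c\mapsto Q(c+\cdot)$ of the translation group is not proper. The orbits of a unipotent group on an affine variety are closed \cite{Ros}, so the stabilizer of $Q$ is nontrivial. It is an algebraic subgroup of $\C^n$, and therefore contains a line.
\end{proof}

\end{document}
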